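\documentclass[twoside,leqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\numberwithin{equation}{section}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\begin{document}

\title[One level density via finite Fourier series]
{One level density of low-lying zeros via finite Fourier series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gao and Zhao on the one level density,
under GRH, of the low-lying zeros of quadratic twists of a Hecke eigenform of
level 1. The average over the family is estimated with Gauss sums, geometric
series and partial summation, and needs no smooth weight. The same device gives
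their unconditional results on cubic and quartic characters, for larger supports.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

According to N. Katz and P. Sarnak \cite{KS}, every natural family of
$L$-functions should have a symmetry type, a classical compact group whose
eigenvalues model the zeros lying close to the central point. Quadratic twists
provided some of the first evidence for this. A. E. \"Ozl\"uk and C. Snyder
\cite{OS} dealt with quadratic Dirichlet $L$-functions, and M. O. Rubinstein
\cite{Ru} with quadratic twists of an automorphic $L$-function. For twists of a
modular form, P. Gao and L. Zhao \cite{GZ} used the generalized Riemann
hypothesis (GRH) to enlarge the support admissible in Rubinstein's one level
density from $(-1/2,1/2)$ to $(-1,1)$. Our purpose is to give a simpler proof of
their theorem.

Fix a holomorphic cuspidal Hecke eigenform $f$ of level $1$ and weight $k$, with
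Fourier coefficients $a_f(n)n^{(k-1)/2}$ and $a_f(1)=1$. Write $D(X)$ for the set
of odd square-free integers in $[X,2X]$, so that $\#D(X)\sim 4X/\pi^2$. For
$d\in D(X)$ put $\chi_{8d}=\leg{8d}{\cdot}$ and
\[
 D(d,f,\phi)=\sum_{\gamma}\phi\left(\frac{\gamma\log X^2}{2\pi}\right),
\]
where $\frac12+i\gamma$ runs over the non-trivial zeros of
$L(f\times\chi_{8d},s)$. Let $\Phi_X$ be any continuously differentiable function
on $[1,2]$ with
\[
 \Phi_X\ll 1,\qquad \Phi_X'\ll\log X,\qquad
 \Phi_X(t)=1\quad\text{for}\quad 1+\frac1{\log X}<t<2-\frac1{\log X}.
\]
The smooth weights of \cite{GZ} meet these conditions, so the following statement
contains \cite[Theorem 1.1]{GZ}. It also allows $\Phi_X=1$.

\begin{theorem}\label{quadthm}
Assume GRH for the twists of $f$ by real primitive characters, the trivial one
included. If $\phi$ is an even Schwartz function and $\hat\phi$ is supported in a
compact subset of $(-1,1)$, then
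\[
 \lim_{X\to\infty}\frac1{\#D(X)}\sum_{d\in D(X)}\Phi_X\left(\frac dX\right)
 D(d,f,\phi)=\int_{\R}\phi(x)\left(1+\frac{\sin(2\pi x)}{2\pi x}\right)\dif x.
\]
\end{theorem}

The explicit formula reduces this to the estimation of a double sum of
$\leg{8d}{p}$ over $d\in D(X)$ and primes $p\le Y$, with $Y$ almost as large as
$X^2$. In \cite{GZ}, the sieve for square-free $d$ is cut into two ranges,
K. Soundararajan's Poisson summation formula \cite{So} is applied in one of them,
and bounds for the three resulting dual sums are taken from other papers. Related
arguments for twists of an elliptic curve are due to D. R. Heath-Brown \cite{HB}
and to D. Fiorilli, J. Parks and A. S\"odergren \cite{FPS}. The most economical
treatment that we know of is a later one by Gao and Zhao \cite{GZ2}, which covers
general automorphic $L$-functions and relies instead on the functional equation
of quadratic Dirichlet $L$-functions. There is also an approach to such families
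through multiple Dirichlet series; see M. \v{C}ech \cite{Ce} and \cite{GZ3}.

We keep the strategy common to these works, which is to dualize the sum over $d$
and then to apply GRH to the sum over $p$. Our point is that the textbook proof
of the P\'olya--Vinogradov inequality \cite[Chapter 23]{Da} is enough to carry
this out, once the interval of summation has been averaged over short translates.
For an interval of any length $M$, it gives the bound $M^{1/2}Y^{1/4}$ up to
logarithms (Lemma \ref{interval}). The exponent $1/2$ is just what the square-free
sieve can absorb, so the sieve need not be cut. All the sums are finite, and the
average over $d$ calls for no Poisson summation, integral transform or functional
equation. Averaging over translates is of course a classical device. A
P\'olya--Vinogradov inequality smoothed in a similar way was used by M. Levin,
C. Pomerance and K. Soundararajan \cite{LPS}.

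With discs in place of intervals, the method also applies to the other three
families of \cite{GZ}. Let $\cF(X)$ be one of the following sets.
\begin{enumerate}
\item[(i)] The primitive cubic Dirichlet characters whose conductor is prime to
$3$ and lies in $[X,2X]$.
\item[(ii)] The Hecke characters $\leg{\cdot}{n}_3$ of $\Q(\omega)$,
$\omega=e^{2\pi i/3}$, where $n\in\Z[\omega]$ is square-free,
$n\equiv1\pmod 9$ and $X\le N(n)\le 2X$.
\item[(iii)] The quartic Dirichlet characters $\chi$ to an odd modulus in
$[X,2X]$ such that both $\chi$ and $\chi^2$ are primitive.
\end{enumerate}
The primitivity of $\chi^2$ is not mentioned in the statement of
\cite[Theorem 1.4]{GZ}, but it is built into the parametrization on which the
proof there rests. We make no assertion about the larger family obtained by
dropping it. For $\chi\in\cF(X)$ put
$S(\chi,\phi)=\sum_\gamma\phi(\gamma\log X/2\pi)$, the sum being over the
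non-trivial zeros $\frac12+i\gamma$ of $L(s,\chi)$, with $\gamma$ possibly
complex.

\begin{theorem}\label{highthm}
Let $\phi$ be an even Schwartz function. Suppose that $\hat\phi$ is supported in a
compact subset of $(-1/2,1/2)$ in cases {\rm(i)} and {\rm(iii)}, and of
$(-2/3,2/3)$ in case {\rm(ii)}. Then, unconditionally,
\[
 \lim_{X\to\infty}\frac1{\#\cF(X)}\sum_{\chi\in\cF(X)}S(\chi,\phi)
 =\int_{\R}\phi(x)\,\dif x.
\]
\end{theorem}

Theorems 1.2--1.4 of \cite{GZ} have $3/7$ and $3/5$ for our $1/2$ and $2/3$. They
depend on E. Landau's estimate for sums of ideal characters, which we do not need.
We claim no record for these supports. Under GRH, for example, considerably larger
ones are known from the work of P. J. Cho and J. Park \cite{CP} and of C. David
and A. M. G\"ulo\u{g}lu \cite{DG}.

\subsection{Notations}
We write $e(z)=e^{2\pi iz}$ and $\hat\phi(u)=\int_\R\phi(x)e(-xu)\,\dif x$. The
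letters $p$ and $\ell$ denote rational primes, $X$ is large and $\epsilon>0$ is
arbitrarily small. Implied constants may depend on $f$, $\phi$, $\epsilon$ and the
constants in the conditions on $\Phi_X$. We fix $\theta>0$ such that
$[-\theta,\theta]$ contains the support of $\hat\phi$ and lies inside the interval
named in the theorem being proved.

\section{Preliminaries}

\subsection{The Explicit Formula}
Let $L(s)$ be one of the $L$-functions above and $A$ its conductor. Thus $A=64d^2$
for $L(f\times\chi_{8d},s)$, and $A\asymp X$ for $\chi\in\cF(X)$. Each $L(s)$ is
entire, and $-L'/L(s)=\sum\Lambda_L(n)n^{-s}$ with
$|\Lambda_L(n)|\le2\Lambda(n)$; for twists of $f$ this bound is P. Deligne's
theorem \cite{De}. Weil's explicit formula \cite[Theorem 5.12]{IK}, with the gamma
factors estimated by Stirling's formula, states that for $Z\ge2$,
\begin{equation}\label{explicit}
 \sum_\gamma\phi\left(\frac{\gamma\log Z}{2\pi}\right)
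 =\hat\phi(0)\frac{\log A}{\log Z}
 -\frac2{\log Z}\sum_{n}\frac{\Re\Lambda_L(n)}{\sqrt n}
 \hat\phi\left(\frac{\log n}{\log Z}\right)+O\left(\frac1{\log Z}\right).
\end{equation}
It does not require GRH. Cubes and higher powers of primes, or of prime ideals in
case (ii), can be absorbed in the error term.

For the quadratic twists we take $Z=X^2$ and set
\[
 Y=X^{2\theta},\qquad
 c_p=\frac{a_f(p)\log p}{\sqrt p}\,\hat\phi\left(\frac{\log p}{2\log X}\right),
 \qquad P(n)=\sum_{2<p\le Y}c_p\leg np .
\]
The primes contribute $-P(8d)/\log X$ to \eqref{explicit}. For their squares we
have $\Lambda_L(p^2)=(a_f(p)^2-2)\log p$ unless $p\mid 2d$, and
$\sum_{p\mid2d}(\log p)/p\ll\log\log X$. R. A. Rankin \cite{Ra} proved that
$\sum_{p\le u}a_f(p)^2\log p\sim u$, whence
$\sum_{p\le u}(a_f(p)^2-2)(\log p)/p\sim-\log u$. By partial summation, the
squares therefore contribute $\int_0^\infty\hat\phi(u)\,\dif u+o(1)$. So,
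uniformly for $d\in D(X)$,
\begin{equation}\label{reduction}
 D(d,f,\phi)=\hat\phi(0)+\frac12\int_{-1}^1\hat\phi(u)\,\dif u
 -\frac{P(8d)}{\log X}+o(1).
\end{equation}

\subsection{Sums over primes and Gauss sums}
For an integer $n\neq0$, there is a real primitive character $\chi$ of conductor
at most $4|n|$ with $\chi(p)=\leg np$ for $p\nmid2n$. The function
$L(s)=L(f\times\chi,s)$ is entire, even if $\chi$ is trivial. Hence the prime
number theorem under GRH \cite[Theorem 5.15]{IK} reads
$\sum_{m\le u}\Lambda_L(m)\ll u^{1/2}\log^2(|n|u)$ for $u\ge2$. Discarding the
higher prime powers and the primes dividing $2n$ costs $O(u^{1/2}+\log|2n|)$.
Partial summation then gives
\begin{equation}\label{grh}
 \sum_{2<p\le u}c_p\leg np\ll\log^3X\qquad(u\le Y,\quad 0<|n|\le X^4).
\end{equation}
This is our only use of GRH.

We also need Gauss's formula \cite[Chapter 2]{Da}: for odd $p$ and all $n\in\Z$,
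\begin{equation}\label{gauss}
 \leg np=\frac{\eta_p}{\sqrt p}\sum_{0<|m|<p/2}\leg mp e\left(\frac{mn}p\right),
 \qquad \eta_p=\frac{1-i}2+\frac{1+i}2\leg{-1}p.
\end{equation}

\subsection{Cubic and quartic characters}\label{param}
This subsection is needed only for Theorem \ref{highthm}. In cases (i), (ii) and
(iii) respectively, let
\[
 (\cO,j,g)=(\Z[\omega],3,3),\qquad(\Z[\omega],3,9),\qquad(\Z[i],4,(1+i)^3).
\]
Let $\cB$ consist of the squares of the primes of $\cO$ not dividing $j$, taken up
to units, together with the rational primes $\ell\nmid j$ in cases (i) and (iii).
Then $n\mapsto\chi_n=\leg{\cdot}n_j$ is a bijection onto $\cF(X)$ from the set of
$n\in\cO$ with
\begin{equation}\label{family}
 n\equiv1\pmod g,\qquad X\le|n|^2\le2X,\qquad b\nmid n\ \text{ for all }b\in\cB.
\end{equation}
In case (ii) this is the definition. In the other cases (cf.\
\cite[Lemma 2.1]{BY}), the characters in question are the products of characters
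of exact order $j$ to distinct prime moduli $\ell\equiv1\pmod j$. Such an $\ell$
splits as $\pi\bar\pi$ with $\pi\equiv1\pmod g$, and the two characters of order
$j$ modulo $\ell$ are $\chi_\pi$ and $\chi_{\bar\pi}$.

The cubic and quartic reciprocity laws \cite[Chapter 9]{IR} give, in the three
cases respectively,
\begin{equation}\label{recip}
 \chi_n(p)=\leg np_3,\qquad \chi_n((\pi))=\leg n\pi_3,\qquad
 \chi_n(p)=\leg{-1}n_4^{(p-1)/2}\leg np_4,
\end{equation}
for $p\nmid j$ and for primes $\pi\equiv1\pmod3$ of $\Z[\omega]$. Here
$\leg{-1}n_4=(-1)^{(N(n)-1)/4}$ depends only on $n$ modulo $4$.

\section{Proof of Theorem \ref{quadthm}}

\subsection{Estimation of sums over an interval}
The whole proof rests on the following bound.

\begin{lemma}\label{interval}
For integers $1\le r\le X^2$ and real numbers $0\le M\le2X$, we have
\[
 \sum_{1\le n\le M}P(rn)\ll M^{1/2}Y^{1/4}\log^4X.
\]
\end{lemma}

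\begin{proof}
We may take $M$ to be an integer. Each term is $O(\log^3X)$ by \eqref{grh}, which
settles the case $M\le\sqrt Y$. Otherwise put $H=\lfloor M^{1/2}Y^{1/4}\rfloor$,
so that $1\le H\le M$. Translating the interval by $h$ adds $h$ terms and removes
$h$ terms. Hence
\begin{equation}\label{shift}
 \sum_{n=1}^MP(rn)=\frac TH+O(H\log^3X),\qquad\text{where}\quad
 T=\sum_{h=1}^H\sum_{n=1}^MP(r(n+h)).
\end{equation}
Write $E_M(\alpha)=\sum_{n=1}^Me(n\alpha)$ and $F=E_ME_H$. Expanding
$\leg{n+h}p$ by \eqref{gauss}, we find that
\begin{equation}\label{dual}
 T=\sum_{0<|m|<Y/2}\ \sum_{2|m|<p\le Y}\eta_pc_p\leg{rm}p w_m(p),
 \qquad w_m(u)=\frac{F(m/u)}{\sqrt u}.
\end{equation}
For $0<|\alpha|\le1/2$, the geometric series satisfies
$E_M(\alpha)\ll\min(M,1/|\alpha|)$, and so $E_M'(\alpha)\ll M/|\alpha|$ by partial
summation. As $H\le M$, it follows that $F(\alpha)\ll M/|\alpha|$ and
$F'(\alpha)\ll M/\alpha^2$. Thus for $u\ge2|m|$,
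\[
 w_m(u)\ll\frac{M\sqrt u}{|m|},\qquad
 w_m'(u)=-\frac{F(m/u)}{2u^{3/2}}-\frac{mF'(m/u)}{u^{5/2}}\ll\frac M{|m|\sqrt u}.
\]
The partial sums over $p$ of $\eta_pc_p\leg{rm}p$ are $O(\log^3X)$, by \eqref{grh}
with $n=\pm rm$. By partial summation, the inner sum in \eqref{dual} is therefore
$O(|m|^{-1}M\sqrt Y\log^3X)$. Summing over $m$ gives $T\ll M\sqrt Y\log^4X$, and
the lemma follows from \eqref{shift}.
\end{proof}

\subsection{Conclusion}
Let $x\le2X$. Since $\mu^2(d)=\sum_{l^2\mid d}\mu(l)$, Lemma \ref{interval} gives
\begin{align*}
 \sum_{\substack{d\le x\\ d\text{ odd}}}\mu^2(d)P(8d)
 &=\sum_{\substack{l\le\sqrt x\\ l\text{ odd}}}\mu(l)
 \Bigg(\sum_{n\le x/l^2}P(8l^2n)-\sum_{n\le x/(2l^2)}P(16l^2n)\Bigg)\\
 &\ll\sum_{l\le\sqrt x}\frac{X^{1/2}Y^{1/4}\log^4X}l\ll X^{(1+\theta)/2}\log^5X.
\end{align*}
Inserting $\Phi_X$ by partial summation costs at most one more logarithm. As
$\theta<1$, we get $\sum_{d\in D(X)}\Phi_X(d/X)P(8d)=o(X)$. Moreover
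$\sum_{d\in D(X)}\Phi_X(d/X)=\#D(X)+O(X/\log X)$. By \eqref{reduction}, the average
in Theorem \ref{quadthm} thus tends to
\[
 \hat\phi(0)+\frac12\int_{-1}^1\hat\phi(u)\,\dif u
 =\int_\R\phi(x)\left(1+\frac{\sin(2\pi x)}{2\pi x}\right)\dif x,
\]
as required. \qed

\section{Proof of Theorem \ref{highthm}}

\subsection{Estimation of sums over a disc}
The counterpart of Lemma \ref{interval} is the following.

\begin{lemma}\label{disc}
Let $\psi$ be a non-trivial primitive character of $(\cO/q\cO)^\times$, extended by
zero. If $R\ge1$ and $B\subset\mathbb C$ is an open or closed disc, with any centre
and with radius at most $R$, then
\[
 \sum_{n\in B\cap\cO}\psi(n)\ll R\,|q|^{1/2}\log|2q|.
\]
\end{lemma}

\begin{proof}
Identify $\cO$ with $\Z^2$ by means of the basis $1,\rho$, where $\rho=\omega$ or
$i$. The additive characters of $\cO/q\cO$ are $n\mapsto e(\xi\cdot n)$, for those
$\xi\in[-\frac12,\frac12)^2$ whose scalar products with $q$ and $q\rho$ are
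integers. The difference of two distinct such points has a non-zero integral scalar
product with $q$ or $q\rho$, so its length is $\gg1/|q|$. Hence
$\sum_{\xi\ne0}|\xi|^{-2}\ll|q|^2\log|2q|$. The Gauss sums of a primitive character
have absolute value $0$ or $N(q)^{1/2}=|q|$, so that
\[
 \psi(n)=\sum_{\xi\ne0}\beta_\xi\,e(\xi\cdot n),\qquad|\beta_\xi|\le1/|q|.
\]

The lattice points of $B$ form $O(R)$ unbroken rows, and also $O(R)$ unbroken
columns. Summing geometric series in the direction of the larger coordinate of
$\xi$, we get $E_B(\xi):=\sum_{n\in B\cap\cO}e(\xi\cdot n)\ll R/|\xi|$. For the same
reason, translating $B$ by $h\in\cO$ adds or removes $O(R|h|)$ lattice points. We
average over the $\asymp H^2$ lattice points $h$ of the disc $B'=\{|z|\le H\}$,
where $H\geq1$, and obtain
\[
 \sum_{n\in B\cap\cO}\psi(n)
 \ll RH+\frac1{H^2|q|}\sum_{\xi\ne0}|E_B(\xi)E_{B'}(\xi)|
 \ll RH+\frac{R|q|\log|2q|}H.
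\]
It remains to choose $H=|q|^{1/2}$.
\end{proof}

\subsection{Estimation of sums over the family}
For a finite set $I\subset\cB$, let $b_I$ be the least common multiple of its
members. At most three members of $\cB$ lie over any one rational prime $\ell$, and
each of them has absolute value at least $\ell$. Therefore
\begin{equation}\label{lcm}
 \sum_{I:\ |b_I|^2\le2X}\frac1{|b_I|}
 \ll X^\epsilon\prod_\ell\left(1+\frac7{\ell^{1+\epsilon}}\right)\ll X^\epsilon.
\end{equation}

Let $q\in\cO$ be a square-free non-unit prime to $j$, with $|q|\le X$, and let
$\psi=\leg{\cdot}q_j^\nu$ with $\nu=1$ or $2$. Since $\nu<j$, this character is
primitive modulo $q$. Fix a residue class modulo $g'$, where $g'=g$ in cases (i)
and (ii) and $g'=4$ in case (iii). For $b$ prime to $j$, the class contains a
multiple $n_0$ of $bq$. The multiples of $b$ in the class are then the numbers
$n=n_0+bg'z$ with $z\in\cO$, and $\psi(n)=\psi(bg')\psi(z)$. The condition
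$X\le|n|^2\le2X$ places $z$ in the difference of two concentric discs of radius at
most $\sqrt{2X}/|b|$. By Lemma \ref{disc}, the sum of $\psi(n)$ over these $n$ is
$O(X^{1/2}|b|^{-1}|q|^{1/2}\log X)$, and it is empty if $|b|^2>2X$.

We detect the last condition in \eqref{family} by the sum
$\sum_{I:\ b_I\mid n}(-1)^{\#I}$. In case (iii) we also split the $n$ into their
two classes modulo $4$. Then \eqref{recip} and \eqref{lcm} give
\begin{equation}\label{average}
 \sum_{\chi\in\cF(X)}\chi(q)^\nu\ll X^{1/2+\epsilon}|q|^{1/2}
 \qquad(\nu=1,2,\quad|q|\le X).
\end{equation}
Here $q=p\nmid j$ in cases (i) and (iii). In case (ii), $q\equiv1\pmod3$ is a prime
of $\Z[\omega]$ and $\chi(q)$ stands for $\chi((q))$.

We also need to know that $\#\cF(X)\gg X$. If $b$ is prime to $j$ and
$|b|^2\le2X$, then $\kappa X|b|^{-2}+O(X^{1/2}/|b|)$ multiples of $b$ satisfy the
first two conditions in \eqref{family}, where $\kappa>0$ depends only on $\cO$ and
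$g$. Using this for $b=1$ and for $b\in\cB$, together with \eqref{lcm}, we obtain
\[
 \#\cF(X)\ge\kappa X\Big(1-\sum_{b\in\cB}|b|^{-2}\Big)+O(X^{1/2+\epsilon})\gg X,
\]
because $\sum_{b\in\cB}|b|^{-2}\le\frac14+\frac1{16}+3\sum_{\ell\ge3}\ell^{-2}$ and
the last sum, over primes, is less than $0.21$.

\subsection{Conclusion}
We take $Z=X$ in \eqref{explicit}, average over $\cF(X)$, and apply
\eqref{average} to the primes and their squares. The prime dividing $j$ contributes
$O(1/\log X)$. Thus the average of $S(\chi,\phi)$ is $\hat\phi(0)+O(1/\log X)$,
with a further error which is
\[
 \ll X^{-1/2+\epsilon}\sum_{p\le X^\theta}\log p\ll X^{\theta-1/2+\epsilon}
\]
in cases (i) and (iii), and
\[
 \ll X^{-1/2+\epsilon}\sum_{N(\mathfrak p)\le X^\theta}
 \frac{\log N(\mathfrak p)}{N(\mathfrak p)^{1/4}}\ll X^{3\theta/4-1/2+\epsilon}
\]
in case (ii). These tend to zero for $\theta<1/2$ and $\theta<2/3$ respectively.
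\qed

\section{Notes}

The translates in \eqref{shift} are what make the finite expansion usable. Without
them, $F$ would be $E_M$, whose derivative is in general as large as $M/|\alpha|$.
Partial summation over $p$ would then yield no decay in $m$. With the factor $E_H$,
the bound for $\alpha F'(\alpha)$ decays like $1/|\alpha|$, and the sum over $m$ is
the same harmonic series as in the P\'olya--Vinogradov inequality.

Lemma \ref{interval} uses nothing about the coefficients $c_p$ beyond \eqref{grh}.
The saving of $X^{(1-\theta)/2}$, up to logarithms, that it yields in the average of
the sum over primes holds with a sharp cutoff. It is the same power as was obtained
with a smooth weight in \cite{FPS} for square-free twists of an elliptic curve.

\end{document}
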